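\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\d}{\mathrm d}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\res}{res}

\begin{document}

\title[The number of real eigenvalues of a real Gaussian matrix]{On the asymptotic behavior of the probability that a real Gaussian matrix has $k$ real eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the probability $p_{N,k}$ that an $N\times N$ matrix from the real Ginibre ensemble, or from its elliptic deformation, has exactly $k$ real eigenvalues. We determine $p_{N,k}$ as $N\to\infty$ up to a factor $1+o(1)$, uniformly in the whole range $0\le k\le N$ and for both parities of $N$. The generating function is treated as a log gas in a varying external potential, which opens a gap in the gas as $k$ grows. For large $k$ the answer, including its constant factor, is given by elliptic functions. The problem was posed by Kanzieper and Akemann in \cite{KA}.
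\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $X$ be a real $N\times N$ random matrix with density proportional to
\begin{equation}\label{ens}
\exp\left[-\frac{\tr XX^t-\tau\tr X^2}{2(1-\tau)}\right],\qquad -1<\tau<1\ \text{ fixed}.
\end{equation}
For $\tau=0$ the entries are independent standard Gaussians. Let $\mathcal N$ be the number of real eigenvalues of $X$, and consider $p_{N,k}=\textnormal{Prob}\{\mathcal N=k\}$, where always $k\equiv N \pmod 2$. We write
\begin{equation*}
\theta=\frac{1-\tau}{1+\tau},\quad n=\Big\lfloor \frac N2\Big\rfloor,\quad m=\Big\lfloor \frac k2\Big\rfloor,\quad r=n-m,\quad \nu=\frac{2N-1}4,\quad \alpha=\frac{2k-1}{2N-1}.
\end{equation*}
We set $a=-\frac12$ for even $N$ and $a=\frac12$ for odd $N$, so that $\nu=n+\frac a2$ and $\nu\alpha=m+\frac a2$.

Typically $\mathcal N$ is of order $\sqrt N$ \cite{EKS,FN}, while $p_{N,N}=(1+\theta)^{-N(N-1)/4}$ \cite{Ed,FN}. Kanzieper and Akemann \cite{KA} found an exact formula for $p_{N,k}$ at $\tau=0$. They asked for its large $N$ behavior, whether or not $k$ scales with $N$. Asymptotics with relative error $o(1)$ are available for bounded $N-k$ \cite{AK,ABL} and in the window of the central limit theorem \cite{Fo2}. The leading term of $\ln p_{N,k}$ was found for $k=o(\sqrt N/\ln N)$ in \cite{KPTTZ,BMS}, and for $k\asymp\sqrt N$ and even $N$ by Byun, Jalowy, Lee and Schehr \cite{BJLS}. For $k\asymp N$ and $\tau=0$ it was characterized by a variational problem in the plane in \cite{GPTW}.

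We are interested in $p_{N,k}$ itself, for all $k$. Our starting point is the identity
\begin{equation}\label{gen}
G(z):=\sum_{m=0}^np_{N,k}\,z^m=\E\prod_{j=1}^n\left(1+(z-1)e^{-\theta x_j}\right).
\end{equation}
Here the $x_j>0$ form the Laguerre ensemble, with density proportional to $\prod_{i<j}(x_i-x_j)^2\prod_jx_j^ae^{-x_j}$. In other words, $\lfloor\mathcal N/2\rfloor$ counts the particles of a log gas that survive when a particle at $x$ is kept with probability $e^{-\theta x}$.

We analyze \eqref{gen} with the idea that Bothner, Deift, Its and Krasovsky \cite{BDIK}, following Dyson, used for the thinned sine process. One writes the thinning parameter as an exponential, here $z=e^v$, and lets $v$ grow with the system, so that it acts as a varying external potential. The gas then splits and is governed by an elliptic curve. One integrates a differential identity which includes the first correction from the branch points, and fixes the constant of integration in a solvable limit.

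As long as the gas does not split, the answer is as follows. Let
\begin{equation*}
u(x)=\ln\left(1+(e^v-1)e^{-\theta x}\right),\qquad u_j(b)=\frac1\pi\int_0^\pi u\left(4b\sin^2\tfrac\phi2\right)\cos j\phi\,\d\phi .
\end{equation*}
Fix $0<\epsilon<\frac12$ and suppose that
\begin{equation}\label{vrange}
-\tfrac34\ln n\le v\le n^{1-\epsilon}.
\end{equation}
For large $N$ the equation $b-\frac b2u_0'(b)=\nu$ has a unique root $b\in[\frac\nu2,2\nu]$. With this root, set
\begin{equation}\label{Phi}
\Phi(v)=\nu^2\ln\frac b\nu+\frac{(b-\nu)(b-3\nu)}2+\nu u_0+bu_1+\frac12\sum_{j\ge1}ju_j^2 .
\end{equation}

\begin{theo}\label{theo1}
Let $N\to\infty$.

\textnormal{(i)} Uniformly for $0\le k\le N^{1/5}$,
\begin{equation*}
p_{N,k}=2e^{c_*}\frac{(2N/\theta)^{k/2}}{k!}\exp\left[-\zeta\big(\tfrac32\big)\sqrt{\frac{N}{2\pi\theta}}\right]\big(1+o(1)\big),
\end{equation*}
where $c_*=\frac1{4\pi}\sum_{j\ge1}\frac1j\big(-\pi+\sum_{l=1}^{j-1}(l(j-l))^{-1/2}\big)$.

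\textnormal{(ii)} Uniformly for $N^{1/5}\le k\le N^{1-\epsilon}$,
\begin{equation*}
p_{N,k}=\frac{e^{\Phi(v)-\nu\alpha v}}{\sqrt{2\pi\Phi''(v)}}\big(1+o(1)\big),
\end{equation*}
where $v$ is the unique solution of $\Phi'(v)=\nu\alpha$ in the range \eqref{vrange}.
\end{theo}

\begin{rem}
For $k=0$ the constant in \textnormal{(i)} was predicted by Forrester \cite{Fo1}. If $v$ is bounded above, then
\begin{equation}\label{Lis}
\Phi(v)=-\sqrt{\frac\nu{\pi\theta}}\Li_{3/2}(1-e^v)+\frac1{16\pi^2}\iint_{\R^2}\left(\frac{u(y^2)-u(s^2)}{y-s}\right)^2\d y\,\d s+o(1),
\end{equation}
see Section \ref{small}. The first term gives the rate function of \cite{BJLS}.
\end{rem}

For the remaining $k$ we need theta functions. For $0<q<1$ let $Q=\prod_{j\ge1}(1-q^{2j})$, $D=s\frac{\d}{\d s}$ and
\begin{equation*}
\Theta(s)=(1-s)\prod_{j\ge1}(1-q^{2j}s)(1-q^{2j}/s),\qquad \Lambda=-D\ln\Theta,\qquad P=D\Lambda,\qquad P'=DP.
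\end{equation*}
Put $P_1=P(-1)$, $P_2=P(-q)$, $P_3=P(q)$. For $0<\alpha<1$ the equations
\begin{equation}\label{param}
2\Lambda(A)=\frac1\theta,\qquad \frac{P'(A)}{P(A)}-2\Lambda(A)=\alpha
\end{equation}
have a unique solution with $0<q<A<1$ (Proposition \ref{equil}). Define
\begin{align}
I(\alpha)&=(1-2\alpha)\ln A-(1-\alpha)^2\ln q+\ln\frac{\theta P(A)\Theta(A^2)}{Q^2},\label{rate}\\
C(\alpha)&=\frac{\theta^{1/16}P(A)^{3/16}}{P'(A)^{1/48}\,(P_1P_2P_3)^{1/24}\,q^{1/12}\,Q}.\label{ampl}
\end{align}

\begin{theo}\label{theo2}
There exists $\epsilon>0$ such that, uniformly for $N^{1-\epsilon}\le k\le N-2$,
\begin{equation}\label{main}
p_{N,k}=\mathfrak g(r)\,C(\alpha)\,N^{-\frac1{12}}e^{-\nu^2I(\alpha)}\left(1+\mathcal O\big(N^{-\frac12}\big)\right).
\end{equation}
Here $\mathfrak g(r)=\mathsf G(1+r)\,r^{\frac1{12}-\frac{r^2}2}e^{\frac{3r^2}4}(2\pi)^{-\frac r2}$ and $\mathsf G$ is the Barnes function. In particular $\mathfrak g(r)\to e^{\zeta'(-1)}$ as $r\to\infty$.
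\end{theo}

Together with the exact value of $p_{N,N}$, the two theorems cover every $k$.

\begin{rem}
For $\tau=0$ and $\alpha\uparrow1$ one has $A\to\frac13$ and $1-\alpha\sim\frac{64}9q^2$. With $r=1$, formula \eqref{main} becomes $p_{N,N-2}\sim3^{N+\frac12}p_{N,N}/(8\sqrt{\pi N})$, in agreement with \cite{AK}.
\end{rem}

Summing over $k$ produces theta function oscillations like those in \cite{BDIK}.

\begin{cor}\label{cor}
Let $v=\nu I'(\alpha)$, where $\alpha$ is now any number in a fixed compact subset of $(0,1)$. Then, uniformly,
\begin{equation*}
\E\,e^{v\mathcal N/2}=e^{\zeta'(-1)}C(\alpha)N^{-\frac1{12}}e^{\frac v4+\nu\alpha v-\nu^2I(\alpha)}\sum_{j\in\mathbb Z}q^{(j-\nu(1-\alpha))^2}\big(1+o(1)\big).
\end{equation*}
\end{cor}

The main difficulty lies between the two regimes. Heuristically, the gap has relative width $e^{-\textnormal{const}/\alpha}$, so near $k\asymp N/\ln N$ it is comparable to the scale on which $u$ varies. Neither a one-cut nor a two-cut analysis applies there. We exploit the fact that $1+(z-1)e^{-\theta x}$ has the imaginary period $2\pi i/\theta$. This yields an exact difference equation in which the external potential does not appear. It is a continuous relative of Nekrasov's equations for discrete log gases \cite{Ne,BGG}. We glue it to the usual loop equations, and never have to resolve the gap.

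The paper is organized as follows. Section \ref{sec2} proves \eqref{gen}. Section \ref{sec3} proves Theorem \ref{theo1} by Riemann--Hilbert analysis. Section \ref{sec4} solves the two-cut equilibrium problem, and Section \ref{sec5} computes the first correction to it, uniformly in the width of the gap. In Section \ref{sec6} we integrate and obtain Theorem \ref{theo2}. The Appendix lists the classical identities that we use.

\section{Reduction to a log gas - preliminary steps}\label{sec2}

Determinantal formulae for $G$ go back to \cite{KA}; see also \cite{KPTTZ,BMS}. We derive \eqref{gen} from the following known consequence of the joint eigenvalue density \cite{LS,Ed,Si,FN}. Let $\varphi_0,\dots,\varphi_{N-1}$ be a basis of the functions $p(x)e^{-x^2/2}$ with $p$ a polynomial of degree less than $N$. With $c^2=2/(1-\tau)$ and $w=x+iy$, let
\begin{align*}
\langle\varphi,\psi\rangle_\R&=\iint_{\R^2}\varphi(x)\psi(x')\,\textnormal{sgn}(x'-x)\,\d x\,\d x',\\
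\langle\varphi,\psi\rangle_\C&=2i\iint_{y>0}\big(\varphi(w)\psi(\bar w)-\varphi(\bar w)\psi(w)\big)\,\textnormal{erfc}(cy)\,\d x\,\d y.
\end{align*}
Then $G(z)$ is a constant multiple of the Pfaffian of $\big(z\langle\varphi_i,\varphi_j\rangle_\R+\langle\varphi_i,\varphi_j\rangle_\C\big)$. For odd $N$ this matrix is bordered by the vector $(\int_\R\varphi_i)$.

Both forms are translation invariant. Since $\int_0^\infty\textnormal{erfc}(cy)\sinh(2py)\,\d y=(e^{p^2/c^2}-1)/(2p)$, Plancherel's formula gives
\begin{equation*}
z\langle\varphi,\psi\rangle_\R+\langle\varphi,\psi\rangle_\C=-2i\ \textnormal{p.v.}\!\int_\R\hat\varphi(p)\hat\psi(-p)\big(z-1+e^{p^2/c^2}\big)\frac{\d p}p .
\end{equation*}
Choose $\hat\varphi_j=p^je^{-p^2/2}$. The entries with $i+j$ even vanish. For odd $N$ the border is proportional to $(\delta_{i0})$, and so it removes the index $0$. In both cases the Pfaffian is a multiple of
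\begin{equation*}
\det\left(\int_\R p^{2i+2j+2a+1}e^{-\frac{1+\tau}2p^2}\big(1+(z-1)e^{-\frac{1-\tau}2p^2}\big)\d p\right)_{i,j=0}^{n-1}.
\end{equation*}
The substitution $x=\frac{1+\tau}2p^2$, Heine's formula and $G(1)=1$ now give \eqref{gen}.

Let $1>\lambda_1\ge\dots\ge\lambda_n>0$ be the eigenvalues of multiplication by $e^{-\theta x}$, compressed to the polynomials of degree less than $n$ in $L^2(\R_+,x^ae^{-x}\d x)$. Then
\begin{equation}\label{Bern}
G(z)=\prod_{j=1}^n\big(1+(z-1)\lambda_j\big)=\sum_{m=0}^nZ_m(z-1)^m,\qquad Z_m=\binom nm\E\,e^{-\theta(x_1+\dots+x_m)}.
\end{equation}
By Newton's inequalities, both $Z_m$ and $p_{N,k}$ are log-concave in $m$. Expanding \eqref{gen} in $z$ gives
\begin{equation}\label{pZ}
p_{N,k}=\binom nm\E\Big[e^{-\theta(x_1+\dots+x_m)}\prod_{j>m}\big(1-e^{-\theta x_j}\big)\Big].
\end{equation}

\section{Proof of Theorem \ref{theo1}}\label{sec3}

The notation introduced in this section is local to it. We assume \eqref{vrange} and put
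\begin{equation*}
z=e^v,\quad \bar v=1+\max(v,0),\quad U(y)=u(y^2),\quad \sigma(x)=\partial_vu=\frac z{e^{\theta x}-1+z}.
\end{equation*}
Let $d=c\min(\sqrt z,\bar v^{-1/2})$ with a small constant $c$. Then $d\sqrt n$ exceeds a positive power of $n$.

\subsection{The equilibrium measure}
Let $f=1+(z-1)e^{-\theta y^2}$ and $|\Im y|\le4d$. For $z\le2$ we have $|f|\ge c\min(1,z+|y|^2)$. For $z\ge2$ we have $|f|\ge c(1+|f-1|)$, because either $|f-1|\le\frac12$ or $|\Im\,\theta y^2|\le\frac\pi2$. Hence $U$ and $\sigma(y^2)$ are analytic in this strip, and
\begin{equation*}
|U'|\le C/d,\qquad |yU'|\le C\bar v,\qquad|\sigma|\le C.
\end{equation*}
For $|y|\ge C\sqrt{\bar v}$ and $|\arg y|\le\frac\pi6$, both $U'$ and $\sigma(y^2)$ are analytic and $\mathcal O(e^{-c|y|^2})$.

With $L=2\sqrt b$, the equation for $b$ reads
\begin{equation*}
b-\frac1{4\pi}\int_{-L}^L\frac{yU'(y)\,\d y}{\sqrt{L^2-y^2}}=\nu .
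\end{equation*}
The integral is $\mathcal O(\bar v^{3/2}n^{-1/2})=o(n)$ and its $b$-derivative is $o(1)$. So there is a unique root in $[\frac\nu2,2\nu]$, and $b\sim\nu$. Set
\begin{equation*}
h(y)=1-\frac1{2\pi}\int_{-L}^L\frac{U'(y)-U'(s)}{y-s}\frac{\d s}{\sqrt{L^2-s^2}}.
\end{equation*}
The bounds above give $h=1+\mathcal O(\ln n/(d\sqrt n))$ for $|\Im y|\le3d$ and for $|y-L|\le L/4$.

Let $\mu$ be the image under $x=y^2$ of the positive measure $\frac1\pi h(y)\sqrt{L^2-y^2}\,\d y$ on $(0,L)$. Put $V=x-u$ and $g(x)=\int\ln(x-x')\,\d\mu(x')$. By the usual one-cut formulae, $\mu$ has mass $\nu$, and $V-2g$ has $y$-derivative $2h\sqrt{y^2-L^2}$. Thus $V-2\Re g$ equals a constant $\ell$ on $[0,4b]$ and is larger on $(4b,\infty)$. Hence $\mu$ minimizes $\int V\d\mu-\iint\ln|x-x'|\,\d\mu\,\d\mu$ among measures of mass $\nu$ on $\R_+$.

Expanding in the functions $\cos j\phi$, we find that the minimum is $-\nu^2\ln b+\nu V_0-\frac12\sum jV_j^2$. Here $V_0=2b-u_0$, $V_1=-b-u_1$ and $V_j=-u_j$ for $j\ge2$. So $-\Phi(v)$ is the minimum less its value at $v=0$. First and second variation give, with $\sigma_j=\partial_vu_j$,
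\begin{equation}\label{Phider}
\Phi'=\int\sigma\,\d\mu,\qquad\Phi''=\int\sigma(1-\sigma)\,\d\mu+\sum_{j\ge1}j\sigma_j^2 .
\end{equation}

\subsection{Riemann--Hilbert analysis}
\begin{prop}\label{RH}
Uniformly under \eqref{vrange}, $\partial_v\ln G(e^v)=\Phi'(v)-\frac a2+\mathcal O(\bar v^{1/2}n^{-3/2})$. Consequently $\ln G(e^v)=\Phi(v)-\frac{av}2+o(1)$.
\end{prop}
\begin{proof}
We use the steepest descent scheme of \cite{DKMVZ}. Let $\mathbf Y$ solve the Riemann--Hilbert problem for the degree $n$ orthogonal polynomial with weight $x^ae^{-V}$ on $\R_+$. Write $\E_v$ for the expectation in the corresponding ensemble. Then $\E_v\sum_j(x-x_j)^{-1}=(\mathbf Y^{-1}\mathbf Y')_{11}$ and $\partial_v\ln G=\E_v\sum_j\sigma(x_j)$. With $\boldsymbol\sigma_2,\boldsymbol\sigma_3$ the Pauli matrices, put
\begin{equation*}
\mathbf T=e^{\frac\ell2\boldsymbol\sigma_3}\mathbf Ye^{-(g-\frac a2\ln x+\frac\ell2)\boldsymbol\sigma_3},\qquad \omega=\pm e^{V-2g-\ell}\quad\text{for }\pm\Im x>0.
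\end{equation*}
Since $\nu-\frac a2=n$ and $e^{4\pi i\nu}=-1$, neither function jumps across the negative axis.

We may therefore open a single lens which contains the origin. It is bounded by $|\Im\sqrt x|=d$, and is widened to the standard shape inside $|\sqrt x-L|<L/4$. Put $\mathbf S=\mathbf T\left(\begin{smallmatrix}1&0\\-\omega&1\end{smallmatrix}\right)$ inside the lens and $\mathbf S=\mathbf T$ outside. The jump of $\mathbf S$ on $(0,4b)$ is $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Outside a disc $|x-4b|<\delta b$, its other jumps differ from the identity by $\mathcal O(e^{-cd\sqrt n})$, and they decay exponentially at infinity.

The outer parametrix is $\mathbf P=\exp\big[\frac14\ln\frac{x-4b}x\,\boldsymbol\sigma_2\big]$. As $a=\pm\frac12$, we have $\mathbf S=\mathcal O(|x|^{-1/4})$ at $0$, so $\mathbf S\mathbf P^{-1}$ is analytic there. In the disc we use the Airy parametrix. It matches $\mathbf P$ with error $\mathcal O(1/n)$ uniformly, because $h=1+o(1)$. The entries of $\mathbf P$ on the lens are bounded by a power of $n$. Hence the ratio $\mathbf R$ of $\mathbf S$ and the parametrix solves a small norm problem.

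Let $\mathcal C$ be the parabola $|\Im\sqrt x|=2d$. On $\mathcal C\cap\{|x|\le2b\}$ we obtain $\mathbf R=\mathcal O(1)$ and $\mathbf R'=\mathcal O(n^{-2})$. Since $\mathbf P^{-1}\mathbf P'$ is off-diagonal,
\begin{equation*}
\E_v\sum_j\frac1{x-x_j}-g'(x)+\frac a{2x}=\big(\mathbf P^{-1}\mathbf R^{-1}\mathbf R'\mathbf P\big)_{11}=\mathcal O\big(n^{-3/2}|x|^{-1/2}\big)
\end{equation*}
there. On the rest of $\mathcal C$ the function $\sigma$ is exponentially small. Integrating against $\sigma$ along $\mathcal C$, and using $\sigma(0)=1$, proves the first claim. The second follows by integration from $v=0$.
\end{proof}

\subsection{Extraction of the coefficients}
The function $\sigma$ decreases from $1$ to $0$ and has a polynomially bounded derivative. So $\sum j\sigma_j^2=\mathcal O(\ln n)$, and \eqref{Phider} gives
\begin{equation*}
\Phi'\sim\frac{\sqrt\nu}\pi\int_0^\infty\sigma\frac{\d x}{\sqrt x},\qquad\Phi''\sim s^2(v):=\frac{\sqrt\nu}\pi\int_0^\infty\sigma(1-\sigma)\frac{\d x}{\sqrt x}\ge cd\sqrt n .
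\end{equation*}
Thus $\Phi'$ increases from order $n^{1/8}$ to order $n^{1-\epsilon/2}$, and $v$ in (ii) is well defined.

By \eqref{Bern}, the numbers $p_{N,k}e^{vm}/G(e^v)$ form the law of a sum of independent Bernoulli variables. Let $\mathsf s^2(v)$ be its variance. Both $\ln\mathsf s^2$ and $\ln s^2$ are $1$-Lipschitz in $v$. By Proposition \ref{RH}, $\int_v^{v+\delta}\mathsf s^2\sim\int_v^{v+\delta}s^2$ for each fixed $\delta>0$. Therefore $\mathsf s^2\sim\Phi''\to\infty$.

For the $v$ in (ii), the mean of this law is $m+o(1)$. The point probabilities of a Bernoulli sum differ from the normal density by $\mathcal O(\mathsf s^{-2})$, with an absolute constant (see \cite{Pi}). Hence $p_{N,k}e^{vm}/G(e^v)\sim(2\pi\Phi'')^{-1/2}$, which is (ii).

\subsection{The lower end}\label{small}
Let $v$ be bounded above. Then $b=\nu+\mathcal O(n^{-1/2})$, and both $u_0$ and $u_1$ equal $\frac1{\pi\sqrt\nu}\int_0^\infty U\d y+\mathcal O(n^{-3/2})$. This gives the first term in \eqref{Lis}. For the second term, write
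\begin{equation*}
\sum_{j\ge1}ju_j^2=\frac1{8\pi^2}\iint_{[-\pi,\pi]^2}\frac{(U(L\sin\frac\phi2)-U(L\sin\frac{\phi'}2))^2}{4\sin^2\frac{\phi-\phi'}2}\,\d\phi\,\d\phi' .
\end{equation*}
Here $U=\mathcal O(\ln n)$, and $U$ is negligible for $|y|>\ln n$. In the variables $y=L\sin\frac\phi2$ and $s=L\sin\frac{\phi'}2$, the kernel is $(y-s)^{-2}+\mathcal O(1/n)$ for $|y|,|s|\le n^{1/4}$. The remaining region contributes $o(1)$. This proves \eqref{Lis}.

For $z<1$, expansion of the logarithm shows that the second term in \eqref{Lis} equals
\begin{equation*}
\frac1{4\pi}\sum_{j,l\ge1}\frac{(1-z)^{j+l}}{(j+l)\sqrt{jl}}=-\frac14\ln z+c_*+o(1),\qquad z\downarrow0.
\end{equation*}
Also $\Li_{3/2}(1-z)=\zeta(\frac32)-2\sqrt{\pi z}+\mathcal O(z)$. So at $z=n^{-3/4}$,
\begin{equation}\label{match}
G(z)\sim e^{c_*}z^{-\frac14-\frac a2}\exp\Big[-\zeta\big(\tfrac32\big)\sqrt{\tfrac N{2\pi\theta}}+\sqrt{\tfrac{2Nz}\theta}\,\Big].
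\end{equation}

It remains to compare $G(z)$ with $G(0)$. In the orthonormal Laguerre basis, multiplication by $x$ has the quadratic form $\sum_{j\ge0}(\sqrt{j+a+1}\,c_j-\sqrt{j+1}\,c_{j+1})^2$. Its compression to degrees less than $n$ is $H=B^tB$, with $B$ bidiagonal. The eigenvalues of $H$ are the zeros $\xi_1<\dots<\xi_n$ of $L_n^{(a)}$, and $\xi_j\ge cj^2/n$. Jensen's inequality and the min-max principle give $\lambda_j\ge e^{-\theta\xi_j}$.

In the other direction we use $e^{-\theta x}\le(1+\theta x)^{-1}$. By the Schur complement formula, the compression of the latter function is $(1+\theta H_*)^{-1}$. The form of $H_*$ is that of $H$ with the last term $(n+a)c_{n-1}^2$ replaced by
\begin{equation*}
\Gamma c_{n-1}^2=\min_{c_n,c_{n+1},\dots}\Big[\sum_{j\ge n-1}\big(\sqrt{j+a+1}\,c_j-\sqrt{j+1}\,c_{j+1}\big)^2+\frac1\theta\sum_{j\ge n}c_j^2\Big].
\end{equation*}
Clearly $\Gamma\le n+a$. Within $\sqrt n$ steps, $|c_j|$ either stays above $|c_{n-1}|/2$ or drops below it. In the first case the second sum, and in the second case the first sum, gives $\Gamma\ge c\sqrt n$.

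The last column of $B^{-1}$ has entries proportional to $\sqrt{(a+1)_j/j!}$, and so its norm is $\mathcal O(1)$. Hence $\tr H_*^{-1}-\tr H^{-1}=\mathcal O(\sqrt n)$. Let $\xi_j^*\le\xi_j$ be the eigenvalues of $H_*$. Both $\beta_j=\lambda_j/(1-\lambda_j)$ and $\beta_j^0=1/(\theta\xi_j)$ lie between $1/(e^{\theta\xi_j}-1)$ and $1/(\theta\xi_j^*)$. It follows that
\begin{equation*}
\Delta:=\sum_j|\beta_j-\beta_j^0|=\mathcal O(\sqrt n).
\end{equation*}

Now $G(z)=G(0)\prod(1+z\beta_j)$, while
\begin{equation*}
\prod_j(1+z\beta^0_j)=\frac{L_n^{(a)}(-z/\theta)}{L_n^{(a)}(0)}=\sum_m\mathfrak e_mz^m,\qquad \mathfrak e_m=\frac{n!}{(n-m)!}\frac{(4/\theta)^m}{k!}.
\end{equation*}
Thus $|p_{N,k}/G(0)-\mathfrak e_m|\le\sum_{l\ge1}\mathfrak e_{m-l}\Delta^l/l!$. For $k\le N^{1/5}$ this is $o(\mathfrak e_m)$, because $\mathfrak e_{j-1}/\mathfrak e_j=\mathcal O(j^2/n)$ for $j\le m$.

At $z=n^{-3/4}$ we have $z\Delta\to0$, and so $G(z)/G(0)\sim\frac12(2Nz/\theta)^{-\frac14-\frac a2}e^{\sqrt{2Nz/\theta}}$. Comparison with \eqref{match} determines $G(0)$ and proves (i).\qed

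\section{The two-cut equilibrium problem}\label{sec4}

From now on $z$ is a complex variable, $t=1/(1+\theta)$, and the particles are rescaled by $x_j\mapsto\nu x_j$. Then $Z_m$ is the normalized partition function of a gas with two species. The first $m$ particles feel the potential $\nu V_1$ and the other $r$ feel $\nu V_2$, where
\begin{equation*}
V_1(x)=(1+\theta)x,\qquad V_2(x)=x .
\end{equation*}
Let $\mathcal E$ be the minimum of $\int V_1\d\mu_1+\int V_2\d\mu_2-\iint\ln|x-y|\,\d\mu\,\d\mu$. Here $\mu=\mu_1+\mu_2$, and $\mu_1,\mu_2$ are measures on $\R_+$ of masses $\alpha$ and $1-\alpha$.

Fix $q\in(0,1)$. As $\Lambda$ increases from $0$ to $\infty$ on $(q,1)$, the first equation in \eqref{param} determines $A$. For the moment we let the second equation define $\alpha$. Put
\begin{equation}\label{unif}
z=x(s)=\frac\gamma{P(A)-P(s)},\qquad\gamma=\frac{P'(A)}{\theta P(A)},\qquad W(z)=\frac12-\theta\Lambda(s).
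\end{equation}
The map $x$ is conformal from $q<|s|<1$ onto the complement in the sphere of $J_1\cup J_2$, where
\begin{equation*}
J_1=[0,e_1],\qquad J_2=[e_2,e_3],\qquad e_j=\gamma/(P(A)-P_j).
\end{equation*}
The circle $|s|=1$ corresponds to $J_1$, and $|s|=q$ to $J_2$. Let $R(z)=z\prod_j(z-e_j)$, with $\sqrt R\sim z^2$ at infinity.

By \eqref{A1}, $2\Re W=V_i'$ on $J_i$. Moreover $W\sim1/z$ at infinity and $W\asymp|z|^{-1/2}$ at $0$. On $|s|=1$ the function $P$ is negative, and on the upper half of $|s|=q$ it decreases and has mean zero. So $\Im\Lambda>0$ on both open upper half circles.

Hence $W=\int(z-x)^{-1}\d\mu(x)$ for a probability measure $\mu$ with positive density inside $J_1$ and $J_2$. Let $\mu_i$ be its restriction to $J_i$, and $W_i$ the corresponding transform. Set
\begin{equation*}
g(z)=\int\ln(z-x)\,\d\mu(x),\qquad Y_i=V_i'-2W .
\end{equation*}
The function $Y_i$ changes sign across $J_i$. Its only zeros are the endpoints $e_j$ of $J_i$, where it vanishes like a square root.

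\begin{prop}\label{equil}
\textnormal{(i)} Equations \eqref{param} have a unique solution, which is analytic in $(\alpha,\theta)$. The pair $(\mu_1,\mu_2)$ is a minimizer, and
\begin{equation}\label{Ider}
I=\mathcal E-\tfrac32,\qquad\partial_\theta I=\int x\,\d\mu_1,\qquad\partial_\alpha^2I=-2\ln q .
\end{equation}
\textnormal{(ii)} The density of $\mu$ is at most $1/(\pi\sqrt{tx})$, and
\begin{equation}\label{geom}
\alpha^2t\le e_1\le4t,\qquad\tfrac18\theta t\alpha^3\le e_2<e_3\le4,\qquad e_3-e_1\ge\frac{\theta^2e_1^3}{4\pi^2}.
\end{equation}
\end{prop}
\begin{proof}
By \eqref{A3}, $-x\,\d W=\big(1-\alpha+\Lambda(s/A)-\Lambda(sA)\big)\d s/s$. Integrating around $|s|=q$ gives $\mu(J_2)=1-\alpha$. Liouville's theorem then gives
\begin{equation}\label{quad}
W^2-(1+\theta)W_1-W_2+\frac{1+\theta\alpha}z=0 .
\end{equation}
The boundary values $W_\pm$ are conjugate roots of a quadratic equation, so
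\begin{align*}
|W_\pm|^2&=\frac{1+\theta\alpha}x+\theta W_2\le\frac1{tx}&&\text{on }J_1,\\
|W_\pm|^2&=\frac{1+\theta\alpha}x-\theta W_1\le\frac1x-\frac\theta{x^2}\int y\,\d\mu_1(y)&&\text{on }J_2 .
\end{align*}
This yields the density bound, and hence $e_1\ge\alpha^2t$ and $\int y\,\d\mu_1\ge\alpha^3t/8$. Evaluation at $e_1,e_2,e_3$ yields the other bounds on the individual endpoints.

Next, $W'=-P(s)/(P(A)\sqrt R)=-(z-e_*)/(z\sqrt R)$ with $e_*\in J_2$. Therefore $\frac\theta2=W(e_1)-W(e_2)\le\pi e_1^{-3/2}\sqrt{e_3-e_1}$. This proves (ii).

For (i), put $\hat\alpha(s)=P'/P-2\Lambda$. By \eqref{A6}, $\partial\Lambda=\hat\alpha P$. So at fixed $\theta$ we have $\d\ln A/\d\ln q=1-\alpha$, and
\begin{equation*}
\frac{\d\alpha}{\d\ln q}=(\partial\hat\alpha-\hat\alpha D\hat\alpha)(A)=\frac{D(PD\hat\alpha)}P(A)=-\frac{4P_1P_2P_3P'(A)}{P(A)^3}<0 .
\end{equation*}
The last step uses $PD\hat\alpha=\textnormal{const}+4P_1P_2P_3/P$, which follows from \eqref{A2}. As $q\downarrow0$ we have $\Lambda\to s/(1-s)$ and $\alpha\to1$. The first Laurent coefficient of $\Lambda$ gives $q/(1-q^2)\le\max_{|s|=q}|\Lambda|\le1/(\theta\sqrt{e_2})$. Thus $q\uparrow1$ forces $e_2\to0$, and so $\alpha\to0$. Existence, uniqueness and analyticity follow.

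The function $\Re W$ is nonincreasing on $\R_+$. So, for suitable constants $\ell_i$, the function
\begin{equation*}
\mathcal U_i=V_i-2\Re g-\ell_i
\end{equation*}
is convex and nonnegative on $\R_+$, and vanishes on $J_i$. These are the Euler--Lagrange conditions of the convex problem. They give minimality, as well as $\partial_\theta\mathcal E=\int x\,\d\mu_1$ and $\partial_\alpha\mathcal E=\ell_1-\ell_2$.

Integrating $W\d x$ by parts, and matching with $\ln|z|$ at $s=A$, we find
\begin{gather*}
\Re g=\Re(zW)+(1-\alpha)\ln|s|+\ln\left|\frac{\Theta(sA)}{\Theta(s/A)}\right|-\kappa,\\
\kappa=1+(1-\alpha)\ln A+\ln\frac{\theta P(A)\Theta(A^2)}{Q^2}.
\end{gather*}
At $s=1$ and $s=q$ this gives $\ell_1=2\kappa-2\ln A$ and $\ell_2=2\kappa-2(1-\alpha)\ln q$. The coefficient of $z^{-2}$ in \eqref{quad} shows that $\sum_i\int V_i\d\mu_i=1$. Hence $2\mathcal E=\alpha\ell_1+(1-\alpha)\ell_2+1$, and \eqref{Ider} follows.
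\end{proof}

We shall also need the kernel
\begin{equation*}
\mathcal B(z,z')=\frac{P(ss')}{Dx(s)\,Dx(s')},\qquad T(z)=\mathcal B(z,z),\qquad T_*(z)=T(z)-\frac1{16z^2}.
\end{equation*}
It is $\mathcal O(z^{-2})$ at infinity, and its integral in $z$ around $J_2$ vanishes. By \eqref{A4}, the function $\mathcal B+\frac12(z-z')^{-2}$ changes sign across $J_1\cup J_2$ and has at most inverse square root singularities at the endpoints.

By \eqref{A2}, $\mathcal B(z,\overline{z'})/\pi$ is the reproducing kernel of the square integrable derivatives of analytic functions in $\C\setminus(J_1\cup J_2)$. Hence $|\mathcal B(z,z')|\le1/(\dist(z,\R_+)\dist(z',\R_+))$.

By \eqref{A5}, $T$ is rational and $\mathcal O(z^{-4})$ at infinity. Its poles are at $0,e_1,e_2,e_3$; they are double, with leading coefficient $\frac1{16}$. We define
\begin{equation}\label{Sdef}
f_i=\frac{\sqrt R\,T_*}{zY_i},\qquad\mathcal S=\res_0f_1+\res_{e_1}f_1+\res_{e_2}f_2+\res_{e_3}f_2 .
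\end{equation}

\section{Loop equations - uniform estimates}\label{sec5}

In this section $\E$ refers to the gas with two species, whose density is proportional to
\begin{equation}\label{gas}
\prod_{i<j}(x_i-x_j)^2\prod_{j\le m}x_j^ae^{-\nu V_1(x_j)}\prod_{j>m}x_j^ae^{-\nu V_2(x_j)}.
\end{equation}
We fix $\theta_0>0$ and allow
\begin{equation}\label{range}
n^{-2\epsilon}\le\alpha,\qquad r\ge1,\qquad\theta_0\le\theta\le n^4 .
\end{equation}
Put
\begin{equation*}
w_1=\sum_{j\le m}\frac1{z-x_j}+\frac a{2z}-\nu W_1,\qquad w_2=\sum_{j>m}\frac1{z-x_j}-\nu W_2,\qquad w=w_1+w_2 .
\end{equation*}

We write $X\prec Y$ if $|X|\le n^{C\epsilon}Y$ for large $n$, uniformly under \eqref{range}, with $C$ independent of $\epsilon$. An estimate holds \emph{off the axis} if, for every $K$, it holds on
\begin{equation*}
\Omega_K=\{z:\ n^{-K\epsilon}t\le|z|\le n^{K\epsilon},\ |\arg z|\ge n^{-K\epsilon}\}
\end{equation*}
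with $C=C(K)$, provided that $\epsilon\le\epsilon(K)$. The proof uses only finitely many values of $K$, so one small $\epsilon$ serves throughout. Our goal is the following.

\begin{prop}\label{goal}
Under \eqref{range},
\begin{equation*}
\nu\Big(\E\sum_jx_j-\nu\int x\,\d\mu\Big)-\mathcal S\prec\frac1n .
\end{equation*}
\end{prop}

\subsection{A priori bounds}
Let $\varrho=n^{-20\epsilon}$, $I_1=[0,(1+\varrho)e_1]$ and $I_2=[(1-\varrho)e_2,(1+\varrho)e_3]$. On $(e_1,e_2)\cup(e_3,\infty)$ we have $\mathcal U_i''=-2W'\ge2\alpha/x^2$. On the cut occupied by the other species, $|\mathcal U_i'|=\theta$. By convexity and \eqref{geom},
\begin{equation}\label{growth}
1+x\prec\mathcal U_i(x),\qquad x\in\R_+\setminus I_i .
\end{equation}
The next proof follows the energy method of \cite{MM,BG}.

\begin{prop}\label{apriori}
There is an event $\mathcal G$, of probability at least $1-e^{-\sqrt n}$, on which all particles of species $i$ lie in $I_i$ and $w\prec n^{2/3}/|z|$ off the axis.
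\end{prop}
\begin{proof}
Let $\tilde\delta_x$ be the uniform probability measure on the circle of radius $\varsigma=n^{-30}$ about $x$. The measure $\xi=\sum\tilde\delta_{x_j}+\frac a2\tilde\delta_0-\nu\mu$ has mass zero, so $\|\xi\|^2=-\iint\ln|z-z'|\,\d\xi\,\d\xi\ge0$.

The normalized measures $\hat\mu_i=\mu_i/\mu(J_i)$ have densities at most $n^4x^{-1/2}$. Their entropies and their potentials on $[0,4]$ are therefore $\mathcal O(\ln n)$. Smearing by $\tilde\delta$ changes these potentials by $\mathcal O(n^{-2})$, and it can only increase $\ln|x_i-x_j|$.

Expanding $\|\xi\|^2$, we see that \eqref{gas} is at most
\begin{equation*}
e^{-\nu^2\mathcal E-\|\xi\|^2+Cn\ln n}\prod_j\Big(\frac{x_j}{x_j+\varsigma}\Big)^ae^{-\nu\mathcal U_{i(j)}(x_j)},
\end{equation*}
where $i(j)$ is the species of $x_j$. Jensen's inequality with respect to $\hat\mu_1^{\otimes m}\otimes\hat\mu_2^{\otimes r}$ shows that the integral of \eqref{gas} is at least $e^{-\nu^2\mathcal E-Cn\ln n}$. Hence $\|\xi\|\le n^{2/3}$ except with probability $e^{-n}$.

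Given the other particles, a particle $x_j$ of species $i$ has density $h/\!\int h$, where $h(x)=x^ae^{-\nu V_i(x)}\prod_{l\ne j}(x-x_l)^2$. By Jensen's inequality, $\ln\int h\ge\int\ln h\,\d\hat\mu_i-C\ln n$. Let $\xi$ correspond to the configuration with $x_j=x$. The Cauchy--Schwarz inequality for the mutual energy of $\xi$ and $\tilde\delta_x-\hat\mu_i$ gives
\begin{equation*}
\ln h(x)-\int\ln h\,\d\hat\mu_i\le-\nu\mathcal U_i(x)+a\ln\frac x{x+\varsigma}+C(1+\|\xi\|)\ln(n+x).
\end{equation*}
By \eqref{growth}, the event $\{x_j\notin I_i,\ \|\xi\|\le n^{2/3}\}$ has probability at most $e^{-n^{2/3}}$.

Finally, let $\delta=\dist(z,\R_+)$. The potential of $\xi$ is harmonic near $z$, and its gradient has modulus $|w|$. Testing $\xi$ against differences of uniform measures on circles of radius $\delta/4$ shows that this potential oscillates by at most $C\|\xi\|$ within distance $\delta/4$ of $z$. Thus $|w(z)|\le C\|\xi\|/\delta$.
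\end{proof}

Off the axis, inserting or deleting the indicator $1_{\mathcal G}$ in the expectations below causes errors smaller than any power of $n$. The next bound rests on a finite rank argument, as in \cite{BD}.

\begin{prop}\label{fluct}
For each fixed $p\ge1$, $\|w-\E w\|_{L^p}\prec1/|z|$ off the axis.
\end{prop}
\begin{proof}
Consider any orthogonal polynomial ensemble on $\R_+$. Let $\Pi$ be the projection onto polynomials of degree less than $n$. Then $(1-\Pi)(z-x)^{-1}\Pi$ has rank at most one.

Let $f$ be the real or imaginary part of $\dist(z,\R_+)/(z-x)$, and let $S=\sum f(x_j)$. Then $\textnormal{Var}\,S=\|(1-\Pi)f\Pi\|_{HS}^2\le2$. Tilting by $e^{sS}$ gives another such ensemble, so the centered Laplace transform of $S$ is at most $e^{s^2}$.

By log-concavity, we can choose $c>0$ so that $c^mZ_m$ is the largest of the numbers $c^jZ_j$. The law of the unlabeled configuration \eqref{gas} is then at most $n+1$ times the ensemble with weight $x^ae^{-\nu x}(1+ce^{-\nu\theta x})$. So the centered $L^p$ norms of $S$ are $\mathcal O(\sqrt{\ln n})$.
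\end{proof}

\subsection{Two exact identities}
Integrate by parts with the vector field $x/(z-x)$, and subtract \eqref{quad}. For smooth bounded $F(x_1,\dots,x_n)$ with bounded gradient, this gives the loop equations
\begin{equation}\label{loop}
\E\Big[F\Big(\nu Y_iw-w^2+\frac1{16z^2}\Big)-\frac1z\sum_j\frac{x_j\partial_jF}{z-x_j}\Big]=\begin{cases}\ \ \nu\theta\,\E[Fw_2],&i=1,\\-\nu\theta\,\E[Fw_1],&i=2.\end{cases}
\end{equation}
After insertion of $1_{\mathcal G}$, the right side is analytic off $I_2$ for $i=1$, and off $I_1$ for $i=2$. In particular, for $i=1$ it has no pole at the origin.

Neither equation helps where $I_1$ and $I_2$ meet. For that region put
\begin{gather*}
\hbar=\frac{2\pi}{\theta\nu},\qquad\omega(z)=z^ae^{-\nu z},\\
\mathcal A_\pm(z)=\left(\frac{\omega(z\pm i\hbar/2)}{\omega(z\mp i\hbar/2)}\right)^{\frac12}\prod_{j=1}^n\frac{z-x_j\pm i\hbar/2}{z-x_j\mp i\hbar/2},
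\end{gather*}
where $\omega^{1/2}=z^{a/2}e^{-\nu z/2}$.

\begin{prop}\label{Nek}
In $\Re z>0$, the restrictions of $\E[\mathcal A_++\mathcal A_-]$ to $\Im z>\frac\hbar2$ and to $\Im z<-\frac\hbar2$ are analytic continuations of each other. For $z'$ off the axis and $\chi(z)=1/(z'-z)$, the same holds near the real axis for
\begin{equation}\label{Nek2}
\E\big[w(z')(\mathcal A_++\mathcal A_-)\big]+\tfrac12\big(\chi(z+\tfrac{i\hbar}2)-\chi(z-\tfrac{i\hbar}2)\big)\,\E[\mathcal A_+-\mathcal A_-].
\end{equation}
\end{prop}
\begin{proof}
Expand the product in partial fractions. In the $j$th term substitute $y=x_j\pm i\hbar/2$. The residue, multiplied by $\prod_{l\ne j}(x_j-x_l)^2$, is
\begin{equation*}
\pm i\hbar\prod_{l\ne j}\Big((y-x_l)^2+\frac{\hbar^2}4\Big).
\end{equation*}
For $j\le m$ the additional weight $e^{-\nu\theta x_j}$ equals $-e^{-\nu\theta y}$ for both signs, by the choice of $\hbar$. So there is a single entire function $\mathsf k$ for which the expectation of the product is
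\begin{equation}\label{Cauchy}
1\pm i\hbar\int_{\R_+\pm i\hbar/2}\frac{\omega(y\mp i\hbar/2)\,\mathsf k(y)}{z-y}\,\d y .
\end{equation}
Continue $\E\mathcal A_\pm$ through these two contours by deforming them. The residues picked up are opposite multiples of $(\omega(z+i\hbar/2)\,\omega(z-i\hbar/2))^{1/2}\,\mathsf k(z)$, so they cancel.

The argument is unchanged if $\omega$ is replaced by $\omega e^{s\chi}$, both in \eqref{gas} and in $\mathcal A_\pm$. Differentiation at $s=0$ gives \eqref{Nek2}.
\end{proof}

\subsection{Gluing of the local equations}
We call the gap \emph{wide} if $e_2\ge(1+8\varrho)e_1$, and \emph{narrow} otherwise. In the narrow case, \eqref{geom} gives $\theta\prec1$, $e_1^{-1}\prec1$ and $e_3>(1+20\varrho)e_1$. In that case we also put
\begin{equation*}
\varphi=\nu\hbar\big(W-\tfrac12\big),\qquad Y_0=\sin\varphi .
\end{equation*}
The sum $\varphi_++\varphi_-$ equals $2\pi$ on $J_1$ and $0$ on $J_2$, and $0<\varphi<\pi$ in the gap. So $\cos\varphi$ is analytic near $(0,e_3)$. The function $Y_0$ changes sign across both cuts, and near $(0,e_3)$ it vanishes only at $e_1$ and $e_2$, like a square root.

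Given $K$, let $\vartheta=n^{-(K+30)\epsilon}$ and consider the keyhole
\begin{equation*}
\{|z|\le\vartheta t\}\cup\{|\arg z|\le\vartheta,\ |z|\le6\}.
\end{equation*}
We divide it into cells by arcs $|z|=y$.
\begin{itemize}
\item If the gap is wide, we cut at $y=(1+3\varrho)e_1$. This gives cells $1$ and $2$, from left to right.
\item If the gap is narrow, we cut at $y=(1-4\varrho)e_1$ and $y=(1+12\varrho)e_1$. This gives cells $1$, $0$ and $2$.
\end{itemize}
To each cut, and to $y=6$, we attach the disc $|z-y|<4\vartheta y$. \emph{Patch} $i$ is cell $i$ together with its adjacent discs. A function is \emph{tame} if $\max(\ln|f|,0)\prec|\arg z|^{-3}$ in those discs in which it is defined.

We have $|\Im W|\ge\alpha|\Im z|/(|z|+4t)^2$. Also $\Re Y_1\ge1/t$ for $\Re z\le0$, and $|\sin\varphi|\ge\sinh|\Im\varphi|$. Hence $\sqrt R/(zY_i)$ is analytic and tame in patch $i$. In the respective patches, off the axis,
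\begin{equation}\label{lower}
\frac1{Y_1},\ \frac1{Y_2}\prec|z|,\qquad\frac{\cosh\Im\varphi}{Y_0}\prec1 .
\end{equation}

The continued functions in Proposition \ref{Nek} are tame in patch $0$. Indeed, for $|\Im z|\ge\hbar$ we have $|\mathcal A_\pm|\le Ce^{2n\hbar/|\Im z|}$. For $|\Im z|<\hbar$ we keep the contours in \eqref{Cauchy} at distance $\hbar/2$ from $z$. Bounding the integrand trivially, and using the lower bound on the integral of \eqref{gas}, gives $e^{Cn^2\ln n}$. This suffices, because there $|\arg z|\prec1/n$.

We shall use the Levinson--Domar theorem \cite{Do} in the following form. A subharmonic function which is at most $|\Im\zeta|^{-4}$ in $|\zeta|<1$ is bounded above by an absolute constant in $|\zeta|\le\frac12$.

\begin{prop}\label{glue}
Let $\delta\ge1/n$. Let $d$ be tame, analytic off $[0,5]$, and $\mathcal O(z^{-2})$ at infinity. Suppose that in each patch $i$ there is a tame analytic function $h_i$ such that
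\begin{equation*}
d-h_i/Y_i\prec\delta/|z|\quad\text{off the axis.}
\end{equation*}
Then $d\prec\delta/|z|$ on $\Omega_K$, and $\lim_{z\to\infty}z^2d\prec\delta$.
\end{prop}
\begin{proof}
Put $\mathcal D=\sqrt R\,d/z$ and $H_i=\sqrt R\,h_i/(zY_i)$. By \eqref{geom}, $|z|\prec|\sqrt R|\prec|z|$ off the axis. So $\mathcal D-H_i\prec\delta/|z|$ there.

In the disc at a cut $y$, let $f$ be the difference of the two adjacent $H_i$. At $y=6$ let $f=\mathcal D-H_2$. In each case $f$ is analytic in the disc. With $\zeta=(z-y)/(4\vartheta y)$, tameness gives $\ln(y|f|/\delta)\le M|\Im\zeta|^{-3}$ for some $1\le M\prec1$.

The set $|\Im\zeta|\ge1/M$ is off the axis, so $|f|\le\delta'/y$ on it, for some $\delta\le\delta'\prec\delta$. Hence $\ln(y|f|/\delta')\le|\Im\zeta|^{-4}$ in the whole disc. By the Levinson--Domar theorem, $f\prec\delta/y$ on the whole cut.

Represent $\mathcal D(z)$, for $z\in\Omega_K$, by its Cauchy integral over the boundary of the keyhole. Subtract the Cauchy integrals of the $H_i$ over the boundaries of the cells, all of which vanish. On every remaining piece of contour the density is $\prec\delta/|z|$. Thus $\mathcal D\prec\delta/|z|$ and $\lim z\mathcal D\prec\delta$.
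\end{proof}

\subsection{Computation of the $\mathcal O(n^{-1})$ term}
We prove Proposition \ref{goal} by applying Proposition \ref{glue} to the mean of $w$, then to its covariance, and then to the mean once more.

Suppose that $\|w\|_{L^p}\prec M/|z|$ off the axis for all $p\le8$, where $1\le M\le n^{2/3}$. By Proposition \ref{apriori}, this holds with $M=n^{2/3}$. In patch $0$,
\begin{equation*}
\mathcal A_\pm=\exp\Big[\pm i\int_{-\hbar/2}^{\hbar/2}\big(\hbar^{-1}\varphi+w\big)(z+iy)\,\d y\Big].
\end{equation*}
Taylor expansion on $\mathcal G$, together with \eqref{lower}, gives off the axis
\begin{equation}\label{Taylor}
\mathcal A_++\mathcal A_-=2\cos\varphi-2\hbar Y_0\Big(w+\frac\hbar2w^2\cot\varphi-\frac\hbar{24}\varphi''+\mathsf r\Big),\qquad\|\mathsf r\|_{L^2}\prec\frac{M^3}{n^2}.
\end{equation}
Outside $\mathcal G$ we have used $\ln|\mathcal A_\pm|\prec1$.

\smallskip
\emph{Step 1: the size of $w$.} Use \eqref{loop} with $F=1$ in patches $1$ and $2$. Use Proposition \ref{Nek} and \eqref{Taylor} in patch $0$. They show that $d=\E[w1_{\mathcal G}]$ satisfies the hypotheses of Proposition \ref{glue} with $\delta=M^2/n$. By Proposition \ref{fluct}, we may therefore replace $M$ by $1+M^2/n$. After two rounds we may take $M=1$.

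\smallskip
\emph{Step 2: the covariance.} Fix $z'\in\Omega_K$ and put $\mathcal C(z)=\E[w(z)w(z')1_{\mathcal G}]$. Take $F=w(z')$ in \eqref{loop}, and define
\begin{equation*}
\mathcal L(z)=\frac1z\int\frac{x\,\d\mu(x)}{(z-x)(z'-x)^2}=\frac1z\,\partial_{z'}\frac{zW(z)-z'W(z')}{z-z'} .
\end{equation*}
The term of \eqref{loop} containing $\partial_jF$ is $\nu\mathcal L$ plus the last expression with $w$ in place of $W$. So in patch $i=1,2$, the function $Y_i\mathcal C-\mathcal L$ is tame and analytic up to an error $\prec1/(n|z|^2|z'|)$.

We claim that $Y_i\mathcal B-\mathcal L$ is exactly analytic in patch $i$. The function $\mathcal L-W(z)(z-z')^{-2}$ is analytic near the axis, except for a simple pole at $0$. Since $\mathcal B+\frac12(z-z')^{-2}$ changes sign across the cuts, the claim holds up to a possible simple pole at $0$ for $i=1$.

Now $Y_1\mathcal B-\mathcal L$ is analytic off $J_2\cup\{0\}$ and is $\mathcal O(z^{-2})$ at infinity. It equals $\theta\mathcal B+(Y_2\mathcal B-\mathcal L)$, so its integral around $J_2$ vanishes. Hence the residue at $0$ vanishes too, which proves the claim.

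In patch $0$ we have $\E[\mathcal A_+-\mathcal A_-]/(2iY_0)-1\prec1/n$. So \eqref{Nek2} and \eqref{Taylor} show that $\mathcal C+\frac12(z-z')^{-2}$ has the form $h/Y_0$, with $h$ tame and analytic, up to an error $\prec1/(n|z'|)$. The function $\mathcal B+\frac12(z-z')^{-2}$ has this form exactly.

Proposition \ref{glue} thus applies to $d=z'(\mathcal C-\mathcal B)$ with $\delta=1/n$. At $z=z'$ it gives
\begin{equation}\label{cov}
\E w^2-T\prec\frac1{n|z|^2}\quad\text{off the axis.}
\end{equation}

\smallskip
\emph{Step 3: the mean.} Recall $f_1,f_2$ from \eqref{Sdef}. In patch $0$ define
\begin{equation*}
f_0=\frac{\sqrt R}z\Big(-\frac{\nu\hbar}2\,T\cot\varphi+\frac{\nu\hbar}{24}\varphi''\Big).
\end{equation*}
By \eqref{loop}, \eqref{Taylor} and \eqref{cov}, in every patch there is a tame analytic $h_i$ with
\begin{equation}\label{step3}
\nu\E w-\frac{zf_i}{\sqrt R}-\frac{h_i}{Y_i}\prec\frac1{n|z|}\quad\text{off the axis.}
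\end{equation}

The function $f_0$ is meromorphic in patch $0$, with poles only at $e_1$ and $e_2$. The key point is that its principal part at $e_i$ equals that of $f_i$, for $i=1,2$. Indeed, $\varphi\equiv-\nu\hbar Y_i/2$ modulo $\pi$, so that near $e_i$
\begin{equation*}
\frac{zf_0}{\sqrt R}=\frac T{Y_i}-\frac{(\nu\hbar)^2}{48}\big(Y_i''+4TY_i\big)+\mathcal O\big(|z-e_i|^{-1/2}\big).
\end{equation*}
We have $Y_i\sim\textnormal{const}\cdot(z-e_i)^{1/2}$ and $T\sim\frac1{16}(z-e_i)^{-2}$. Hence the terms of order $(z-e_i)^{-3/2}$ in $Y_i''+4TY_i$ cancel, and $f_0-f_i$ is bounded near $e_i$.

Let $\mathcal P$ be the sum of the principal parts of $f_1$ at $0,e_1$ and of $f_2$ at $e_2,e_3$. Then $\mathcal P-f_i$ is analytic in patch $i$, for every $i$.

The function $\mathcal P$ is tame. To see this, write the contribution of each cell as a Cauchy integral of $f_i$ around all the poles in that cell. The contour can be kept at relative distance $\varrho/2$ from the poles and from the discs. Near it $|f_i|\le n^C|\arg z|^{-C}$, and so $|f_i|\le n^{C'}$ on it by the Levinson--Domar theorem.

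By \eqref{step3}, Proposition \ref{glue} applies to $d=\nu\E[w1_{\mathcal G}]-z\mathcal P/\sqrt R$ with $\delta=1/n$. We have $\lim z\mathcal P=\mathcal S$ and $\lim z^2w=\sum x_j-\nu\int x\,\d\mu$. The indicator may be removed, since $\sum x_j\le\sum V_{i(j)}(x_j)$ and the latter sum has a Gamma distribution by homogeneity. This proves Proposition \ref{goal}.\qed

\section{Proof of Theorem \ref{theo2}}\label{sec6}

By homogeneity of \eqref{gas}, $\nu\E\big[\sum_jx_j+\theta\sum_{j\le m}x_j\big]=n(n+a)=\nu^2-\frac1{16}$. Moreover $\partial_\theta\ln Z_m=-\nu\E\sum_{j\le m}x_j$ and $\int x\,\d\mu+\theta\int x\,\d\mu_1=1$. So Proposition \ref{goal} and \eqref{Ider} give, under \eqref{range},
\begin{equation}\label{diffid}
\theta\,\partial_\theta\big(\ln Z_m+\nu^2I\big)-\tfrac1{16}-\mathcal S\prec\frac1n .
\end{equation}

\subsection{Evaluation of the residues}
The following identity is an instance of the genus one free energy formula for multi-cut models, cf.\ \cite{Ak}. We verify it directly. A dot denotes $\partial_\theta$ at fixed $\alpha$.

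\begin{prop}\label{resid}
We have $\frac1{16}+\mathcal S=\theta\,\partial_\theta\ln C(\alpha)$.
\end{prop}
\begin{proof}
Near $J_i$ put $G_i=V_i-2g-\ell_i$ and $\psi=\dot G_i/Y_i$. Near an endpoint $e_j$ of $J_i$, the function $G_i$ is a $\theta$-independent constant plus $(z-e_j)^{3/2}$ times an analytic function. Writing $|Y_i|\sim M_j|z-e_j|^{1/2}$, we find
\begin{equation*}
\psi(e_j)=-\dot e_j,\qquad\psi'(e_j)=\tfrac23\dot M_j/M_j,\qquad\psi(0)=0 .
\end{equation*}

Choose $\beta\in\R$ so that $2\theta\dot g+(z+\beta)(1-2W)-\sqrt R/z$ is bounded at $0$. This function is bounded and analytic off $J_1\cup J_2$, and its real part is constant on each cut. It is therefore constant. Evaluating at the $e_j$, we obtain
\begin{equation*}
\theta\psi=z+\beta-\frac{\sqrt R}{zY_i}.
\end{equation*}
The residues of $(z+\beta)T_*$ add up to $-\frac1{16}$. Hence, with $c_j=\res_{e_j}T$,
\begin{equation}\label{res2}
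\frac{\frac1{16}+\mathcal S}\theta=-\sum_{j=1}^3\res_{e_j}\psi T=\sum_{j=1}^3\Big(c_j\dot e_j-\frac1{24}\frac{\dot M_j}{M_j}\Big).
\end{equation}

Let $d_j=P(A)-P_j$, $\Delta_j=\prod_{l\ne j}(P_j-P_l)$ and $\eta=q^{1/12}Q$. Note that $\prod d_j=P'(A)^2/4$. By \eqref{A5}, the residue of $P(s^2)/P'(s)^2$ at $P=P_j$ is $\tilde c_j=(3c_0-P_j)/(8\Delta_j)$. The change of variable \eqref{unif} gives $c_je_j=\tilde c_jd_j-\frac18$.

The sums $\sum_jP_j^l/\Delta_j$ equal $0,0,1,3c_0$ for $l=0,1,2,3$. Together with \eqref{A6} this gives
\begin{equation*}
\sum\tilde c_j=0,\qquad\sum\tilde c_jd_j=\frac18,\qquad\sum\tilde c_j\,q\frac{\d P_j}{\d q}=\frac32c_0=-\frac32\,q\frac{\d\ln\eta}{\d q}.
\end{equation*}
Since $e_j=\gamma/d_j$, we conclude that
\begin{equation*}
\sum c_j\dot e_j=\partial_\theta\ln\big(\gamma^{-1/4}P'(A)^{1/4}\eta^{-3/2}\big).
\end{equation*}
Finally $M_j=2\theta|P_j|d_j/\sqrt{\gamma|\Delta_j|}$, so that
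\begin{equation*}
M_1M_2M_3=\textnormal{const}\cdot\theta^3P_1P_2P_3\,P'(A)^2\gamma^{-3/2}\eta^{-12}.
\end{equation*}
Substituting both expressions and $\gamma=P'(A)/(\theta P(A))$ into \eqref{res2} gives $\partial_\theta\ln C$.
\end{proof}

\subsection{Integration of the logarithmic $\theta$-derivative}
Take $\epsilon$ small. By \eqref{diffid} and Proposition \ref{resid}, the quantity $\ln Z_m+\nu^2I-\ln C$ varies by $\mathcal O(n^{-1/2})$ on $\theta_0\le\theta\le n^4$. We evaluate it at $\theta=n^4$, where the two species decouple.

Let $\mathsf D_n^a=\mathsf G(n+1)\mathsf G(n+a+1)/\mathsf G(a+1)$ be the Laguerre normalization constant. Rescaling the first species by $t$ gives
\begin{equation*}
Z_m=t^{m(m+a)}\frac{\mathsf D_m^a\mathsf D_r^{a+2m}}{\mathsf D_n^a}\,\mathcal R,\qquad\mathcal R=\E_0\prod_{i,j}\Big(1-t\frac{y_i}{y_j'}\Big)^2 .
\end{equation*}
Under $\E_0$, the points $y$ and $y'$ are independent Laguerre ensembles, with $m$ and $r$ particles and with exponents $a$ and $a+2m$.

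On $\mathcal G$ each factor is at most $1$, so $\mathcal R\le(1-e^{-\sqrt n})^{-1}$. Also
\begin{equation*}
\mathcal R\ge1-2t\,\E_0\sum_{i,j}\frac{y_i}{y'_j}=1-\frac{2tm(m+a)r}{a+2m}.
\end{equation*}
Hence $\mathcal R=1+\mathcal O(n^{-2})$.

We apply
\begin{equation*}
\ln\mathsf G(1+x)=\tfrac{x^2}2\ln x-\tfrac{3x^2}4+\tfrac x2\ln2\pi-\tfrac1{12}\ln x+\zeta'(-1)+\mathcal O(x^{-2})
\end{equation*}
to all the Barnes functions of large argument other than $\mathsf G(1+r)$. This gives
\begin{equation}\label{decouple}
Z_m=\mathfrak g(r)(2\nu)^{-\frac1{12}}C_\infty e^{-\nu^2I_\infty}\big(1+\mathcal O(m^{-1})\big),
\end{equation}
where
\begin{align*}
I_\infty&=\alpha^2\ln(4\theta\alpha)-\tfrac12(1-\alpha)^2\ln(1-\alpha)-\tfrac12(1+\alpha)^2\ln(1+\alpha),\\
C_\infty&=2^{1/6}\theta^{1/16}\alpha^{-1/48}(1-\alpha^2)^{-1/12}.
\end{align*}

We compare this with \eqref{rate} and \eqref{ampl}. The proof of Proposition \ref{equil} showed that $q\le1/(\theta\sqrt{e_2})$. Also $A-q^2/A\le\Lambda(A)=1/(2\theta)$. So $A\prec n^{-4}$.

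Put $B=q/A\in(0,1)$. Then $\Lambda(A)=\sum_{l\ge1}A^l(1-B^{2l})/(1-q^{2l})$, and there are similar series for $P(A)$ and $P'(A)$. Write $\approx$ for equality up to a factor $1+\mathcal O(A)$, uniformly in $B$. We find
\begin{gather*}
\frac1{2\theta}\approx P'(A)\approx A(1-B^2),\qquad P(A)\approx A(1+B^2),\\
\alpha\approx\frac{1-B^2}{1+B^2},\qquad1-\alpha\approx\frac{2B^2}{1+B^2}.
\end{gather*}
The last relation holds because $\alpha$ is analytic in $(A,B^2)$ near $\{0\}\times[0,1]$ and equals $1$ at $B=0$. Consequently
\begin{gather*}
A\approx\frac{1+\alpha}{4\theta\alpha},\qquad q\approx\frac{\sqrt{1-\alpha^2}}{4\theta\alpha},\qquad P(A)\approx\frac1{2\theta\alpha},\\
\Theta(A^2)\approx\frac{2\alpha}{1+\alpha},\qquad P_1P_2P_3\approx q^2,\qquad Q\approx1 .
\end{gather*}
Thus $I=I_\infty+\mathcal O(A)$ and $C\approx C_\infty$.

By \eqref{decouple}, $Z_m$ is given by the right side of \eqref{main} at $\theta=n^4$, and hence for all $\theta\in[\theta_0,n^4]$. Finally, \eqref{pZ} and Proposition \ref{apriori} give
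\begin{equation*}
\frac{p_{N,k}}{Z_m}=\E\prod_{j>m}\big(1-e^{-\nu\theta x_j}\big)=1+\mathcal O\big(e^{-\sqrt n}\big).
\end{equation*}
Theorem \ref{theo2} is proved.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
Insert \eqref{main} into $\sum_kp_{N,k}e^{vk/2}$, and index the terms by $j=(N-k)/2$. For bounded $j-\nu(1-\alpha)$, Taylor's formula and $I''=-2\ln q$ give the stated terms. By log-concavity the remaining terms are dominated by a geometric series.
\end{proof}

\appendix
\section{Identities for elliptic functions}

The following facts are classical \cite[Chapters 20 and 23]{NIST}. The product for $\Theta$ gives
\begin{equation}\label{A1}
\begin{gathered}
\Theta(q^2/s)=\Theta(s)=-s\,\Theta(1/s),\\
\Lambda(q^2/s)=-\Lambda(s),\qquad\Lambda(1/s)=-1-\Lambda(s).
\end{gathered}
\end{equation}
We have $P(s)=\wp(\ln s)+c_0$, where $\wp$ has periods $2\pi i$ and $2\ln q$, and $c_0=-q\frac\d{\d q}\ln(q^{1/12}Q)$. With series valid for $q^2<|s|<1$,
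\begin{equation}\label{A2}
\Lambda=\sum_{l\ne0}\frac{s^l}{1-q^{2l}},\qquad P=\sum_{l\ne0}\frac{ls^l}{1-q^{2l}},\qquad P'^2=4\prod_{j=1}^3(P-P_j).
\end{equation}
Here $P_1<P_2<0<P_3$, $\sum P_j=3c_0$ and $\prod_{i<j}|P_i-P_j|=\frac14qQ^{12}$. The addition and duplication formulae read
\begin{gather}
\frac{P'(A)}{P(A)-P(s)}=\Lambda(s/A)-\Lambda(sA)+1+2\Lambda(A),\label{A3}\\
\frac{P'(s)P'(s')}{(P(s)-P(s'))^2}=P(s/s')-P(ss'),\label{A4}\\
\frac{P(s^2)}{P'(s)^2}=\frac1{16}\Big(\sum_j\frac1{P-P_j}\Big)^2+\frac{3c_0-2P}{4\prod_j(P-P_j)}.\label{A5}
\end{gather}
Let $\partial$ denote $q\frac\partial{\partial q}$ at fixed $s/q$. By Jacobi's triple product, $Q\Theta=\sum_j(-1)^jq^{j^2}(s/q)^j$, which solves the heat equation $\partial(Q\Theta)=D^2(Q\Theta)$. Therefore
\begin{equation}\label{A6}
\partial\Lambda=P'-2\Lambda P,\qquad q\frac{\d P_j}{\d q}=2\prod_{l\ne j}(P_j-P_l)-2P_j^2 .
\end{equation}

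\end{document}
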